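\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}

\title{Interval Exchange Actions Without Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\co{\colon\thinspace}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\pf}{\noindent\emph{Proof}: }
\newcommand{\epf}{\ \ $\square$\medskip}

\begin{document}

\maketitle

\begin{abstract}
\noindent We describe the homomorphisms, continuous or not, from an almost connected locally compact group to the group $\E$ of interval exchanges. The group permutes a family of disjoint circles isometrically and acts on their complement as a torsion group. If it is connected, its image is abelian. Measurable actions of Baire or locally compact groups are torus actions on an open subgroup. The main step is a characterization of the subgroups of $\E$ with no element of linear discontinuity growth. It also proves a conjecture of Novak on noncommuting one-parameter subgroups.
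\end{abstract}

\section{Introduction}

A bijection of $[0,1)$ is an interval exchange if it is a translation on each member of a finite partition into intervals $[a,b)$. The dynamics of a single such map have been studied intensively since the work of Keane {\bf\cite{Keane}}, Masur {\bf\cite{Masur}} and Veech {\bf\cite{Veech}}. The group $\E$ of all interval exchanges is less well understood. For example, Katok's question whether it contains a non-abelian free group is open; see {\bf\cite{Gouezel}} for recent progress, and {\bf\cite{DFG20}}, {\bf\cite{GL}} for solvable and elementary amenable subgroups. This paper concerns the \emph{interval exchange actions} of a topological group $G$, that is, the homomorphisms $G\to\E$.

The basic examples come from tori. Divide $[0,1)$ into intervals of lengths $\lambda_1,\dots,\lambda_n$. For $\alpha\in\mathbb{T}^n=\R^n/\Z^n$, let $f_{(\alpha,\lambda)}$ rotate the $j$th interval by $\alpha_j\lambda_j$ modulo $\lambda_j$. This is a \emph{standard torus action}. A conjugate in $\E$ of the image of a continuous one-parameter subgroup of $\mathbb{T}^n$ is a \emph{rotation subgroup}.

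Novak {\bf\cite{Novak10}} proved that, for a natural class of group topologies on $\E$, every continuous action of $\R$ is conjugate to a one-parameter subgroup of a standard torus action. Barrios {\bf\cite{Barrios}} obtained an analogue for continuous actions of $\R$ by piecewise absolutely continuous maps. Without assuming continuity, Dahmani, Fujiwara and Guirardel {\bf\cite{DFG13}} showed that a connected Lie group with a \emph{faithful} interval exchange action is abelian. Cornulier {\bf\cite{Cornulier21}} showed that a subgroup of $\E$ whose elements have a \emph{uniformly} bounded number of discontinuities is conjugate to a group of isometries of finitely many circles and intervals.

Our goal is to describe actions that need not be continuous, faithful or uniformly bounded, and to do so for groups far more general than $\R$. Write $\delta(g)$ for the number of intervals of continuity of $g\in\E$. Two examples show what has to be allowed, even for $G=\R$.

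First, take a $\Q$-linear surjection $t\mapsto(q_j(t))$ from $\R$ onto $\bigoplus_{j\ge1}\Q$, and let $t$ rotate $[2^{-j},2^{1-j})$ by $\sqrt2\,q_j(t)$ times its length. Each $t$ acts as an interval exchange, but infinitely many intervals are rotated by the group.

Second, let $s_1$ be the rotation by $1/2$. Suppose that every orbit of $s_k$ has $2^k$ points and meets $B_k=[0,2^{-k})$ once. Choose an interval exchange $\sigma\co B_{k+1}\to B_k\setminus B_{k+1}$ with more than $k$ discontinuities, and put
\[ s_{k+1}(s_k^jx)=s_k^j\sigma x,\qquad s_{k+1}(s_k^j\sigma x)=s_k^{j+1}x\qquad(x\in B_{k+1},\ j\in\Z). \]
Then $s_{k+1}^2=s_k$, so the $s_k$ generate a Pr\"ufer $2$-group, which is a quotient of $\R$. In the resulting action of $\R$ every element has finite order and $\delta$ is unbounded. Moreover, no proper nonempty finite union of half-open intervals is invariant, since such a set would have the same density in every $B_k$.

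To state the results, define a \emph{circle} in $[0,1)$ to be a finite union $C$ of half-open intervals together with a bijective piecewise translation $\kappa\co\R/\ell\Z\to C$, taken up to rotations of $\R/\ell\Z$. An element $h\in\E$ carries $(C,\kappa)$ to $(hC,h\kappa)$. Thus if $h$ carries a circle to itself, it acts on it by a rotation. Following {\bf\cite{DFG13}}, a circle is an \emph{irrational circle} of a subgroup $H$ if some element of $H$ acts on it by an irrational rotation. We call $H$ \emph{rotational up to torsion} if there is a family $\mathcal{C}$ of pairwise disjoint circles such that
\begin{itemize}
\item[(1)] $H$ permutes the circles of $\mathcal{C}$, and
\item[(2)] every $h\in H$ has a positive power that fixes all points outside these circles.
\end{itemize}
The family may be empty. Since lengths are positive and preserved, $\mathcal{C}$ is countable and its $H$-orbits are finite. Recall that a locally compact group $G$ is \emph{almost connected} if its quotient by the identity component is compact.

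\begin{theorem}\label{abstract}
Let $G$ be an almost connected locally compact group, and let $\phi\co G\to\E$ be an arbitrary homomorphism. Then $\phi(G)$ is rotational up to torsion. If $G$ is connected, then $\phi(G)$ is abelian and acts by rotations on each circle of the family.
\end{theorem}

This applies to all compact groups, and to an open subgroup of any locally compact group. The two examples show that neither the infinite families nor the torsion part can be removed. Local compactness cannot be removed from the second assertion: the connected Polish group $L^0([0,1],A_5)$ maps onto $A_5$ by means of an ultrafilter on the measure algebra, and $A_5$ embeds in $\E$.

Under a weak regularity assumption both phenomena disappear near the identity, and local compactness is no longer needed.

\begin{theorem}\label{measurable}
Let $\phi\co G\to\E$ be a homomorphism. Assume either that $G$ is a topological group which is a Baire space and each orbit map $g\mapsto\phi(g)x$ is Baire measurable, or that $G$ is locally compact and each orbit map is Haar measurable. Then there are an open subgroup $U$, a continuous homomorphism $\alpha\co U\to\mathbb{T}^n$, a length vector $\lambda$ and $h\in\E$ such that
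\[ \phi(g)=h f_{(\alpha(g),\lambda)}h^{-1}\qquad\text{for all } g\in U. \]
In particular, this holds on all of $G$ if $G$ is connected.
\end{theorem}

No topology on $\E$ is involved. The classification in {\bf\cite{Novak10}} is the case of a continuous action of $\R$, as explained at the end of the paper.

Theorem~\ref{abstract} rests on a result about arbitrary subgroups of $\E$. Novak {\bf\cite{Novak09}} showed that for each $g\in\E$ the sequence $\delta(g^n)$ is either bounded or grows linearly. In the second case we say that $g$ has \emph{linear growth}.

\begin{theorem}\label{structure}
A subgroup $H$ of $\E$ is rotational up to torsion if and only if it contains no element of linear growth. In that case $\mathcal{C}$ can be taken to be the family of all irrational circles of $H$.
\end{theorem}

In contrast with Cornulier's theorem, the hypothesis concerns one cyclic subgroup at a time. One consequence is Conjecture 1.2 of {\bf\cite{Novak10}}, which predicts that two noncommuting rotation subgroups generate an element lying in no one-parameter subgroup. We know of no earlier proof.

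\begin{corollary}\label{conjecture}
A non-abelian group generated by rotation subgroups contains an element of linear growth. This element is not in the image of any homomorphism $\R\to\E$.
\end{corollary}

\begin{corollary}\label{fg}
Let $H\le\E$ be finitely generated, with no element of linear growth. Then $H$ permutes finitely many disjoint circles and acts on their complement as a torsion group. If $H$ is torsion free, it is virtually abelian.
\end{corollary}

We do not classify the torsion parts up to conjugacy, and we do not decide whether a finitely generated torsion subgroup of $\E$ must be finite.

The proof of Theorem~\ref{structure} uses a $\Q$-linear height function, along which the powers of an irrational rotation drift. This device is related to the Sah--Arnoux--Fathi invariant and to McMullen's Galois flux {\bf\cite{McMullen}}. If all circles drift in the same direction, any discontinuity quickly produces linear growth. The difficulty is that drifts on different circles may cancel. It is overcome by constructing three-cycles that stay within single circles. Here we use commutators of small support, an idea due to Novak {\bf\cite{NovakFree}} and to Dahmani, Fujiwara and Guirardel {\bf\cite{DFG13}}. The proof of Theorem~\ref{measurable} uses Cornulier's view of discontinuities as a commensurating action {\bf\cite{Cornulier21}}.

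\section{Domains and Discontinuity Growth}

We use the language of {\bf\cite{DFG13}}. A \emph{domain} $D$ is a finite disjoint union of oriented circles $\R/\ell\Z$ and intervals $[a,b)$. An interval exchange between domains is a right-continuous bijection that is a translation on each of finitely many pieces. The group $\E(D)$ of interval exchanges of $D$ is conjugate to $\E$ when $D$ has length one. A \emph{subdomain} is a finite union of half-open intervals, and $\supp g$ is the set of points moved by $g$.

A point $x$ will also stand for the germ of the intervals $[x,x+\epsilon)$, while $x^-$ denotes the germ of the intervals $[x-\epsilon,x)$. Interval exchanges permute the germs of each kind. If $x$ and $gx$ lie on circle components, then $g$ is continuous at $x$ exactly when $g(x^-)=(gx)^-$. A \emph{left endpoint} of a subdomain $I$ is a point $x\in I$ whose germ $x^-$ is not contained in $I$.

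An \emph{irrational multi-rotation} is a nontrivial element of $\E(D)$ that acts on each component either trivially or as an irrational rotation. Let $\|g\|$ be the limit of $1/n$ times the number of discontinuities of $g^n$. It is invariant under conjugacy between domains, and $g$ has linear growth exactly when $\|g\|>0$. We quote three known results.

\begin{proposition}[{\bf\cite[Corollary 2.5]{DFG13}}; see also {\bf\cite{Novak09}}]\label{growth}
The number $\|g\|$ is an integer. It is zero if and only if $g$ is conjugate to a continuous interval exchange of some domain. Hence if $\|g\|=0$ and $g$ has infinite order, a power of $g$ is conjugate to an irrational multi-rotation.
\end{proposition}

Clearly $\|g^k\|=k\|g\|$ for $k\ge1$, so $\|g\|=0$ whenever $g$ has roots of arbitrarily large order. Also $\|gh\|\le\|g\|+\|h\|$ when $g$ and $h$ commute.

\begin{proposition}[Imanishi; see {\bf\cite[Section 2.1]{DFG20}}]\label{imanishi}
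Let $L\le\E(D)$ be finitely generated. Then $D$ is a disjoint union of invariant subdomains $F,I_1,\dots,I_r$ such that $L$ acts on $F$ through a finite group and every orbit in $I_j$ is dense in $I_j$.
\end{proposition}

An invariant subdomain that meets $I_j$ must contain it. Note also that left germs contained in $I_j$ have infinite orbits. Indeed, if $x^-$ has a finite orbit, then so does $x-t$ for all small $t>0$.

\begin{proposition}[Neumann {\bf\cite[Lemma 2.3]{Neumann}}]\label{neumann}
Let a group $L$ act on a set, and let $Q$ be a finite set of points with infinite orbits. Then there are $g_1,g_2,\ldots\in L$ such that the sets $g_iQ$ are pairwise disjoint.
\end{proposition}

Two simple observations will also be used. The first is essentially Lemma 1.1 of {\bf\cite{DFG13}}.

\begin{lemma}\label{charts}
Two circles with the same underlying set are equal if some interval exchange acts on both by irrational rotations.
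\end{lemma}

\pf The transition map between the two parametrizations conjugates one irrational rotation to another. Its set of discontinuities is finite and invariant under an irrational rotation, hence empty. So the transition map is a rotation. \epf

\begin{lemma}\label{divisible}
Suppose that $H\le\E$ is generated by divisible subgroups and permutes a family of disjoint circles. Then $H$ acts on each of them by rotations, and $[H,H]$ fixes them pointwise.
\end{lemma}

\pf The orbit of each circle is finite, and a divisible group has no nontrivial finite quotient. \epf

\section{Proof of the Structure Theorem}

Theorem~\ref{structure} will be deduced from the following statement.

\begin{proposition}\label{key}
Suppose that $H\le\E(D)$ has no element of linear growth and contains an irrational multi-rotation $f$ with support $C$. Then every $h\in H$ is continuous at every point of $C\cap h^{-1}(C)$.
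\end{proposition}

These hypotheses are in force until the proposition is proved. Let $C_1,\dots,C_k$ be the components of $C$, and let $f$ rotate $C_i=\R/\ell_i\Z$ by the real number $\alpha_i$. Let $\tau_i(n)\in[-\ell_i/2,\ell_i/2)$ be congruent to $n\alpha_i$ modulo $\ell_i$, and put $|f^n|=\max_i|\tau_i(n)|$. For $n\ne0$ all the $\tau_i(n)$ are nonzero, and $|f^n|$ takes arbitrarily small values.

\begin{lemma}\label{drift}
The circles $C_i$ can be divided into two classes, with unions $C_+$ and $C_-$, so that the following hold.
\begin{itemize}
\item[(a)] If $C_i$ and $C_j$ are in different classes, then $\tau_i(n)\ne\tau_j(n)$ for all large $|n|$.
\item[(b)] Every $u\in H$ that preserves $C_+$ and $C_-$ is continuous on $C$.
\end{itemize}
\end{lemma}

\pf For a $\Q$-linear map $\theta\co\R\to\R$, put
\[ d_i=\theta(\alpha_i)-\frac{\alpha_i}{\ell_i}\,\theta(\ell_i). \]
As $\alpha_i/\ell_i$ is irrational, $d_i$ is a nonzero linear function on the real vector space of such maps. So we may fix $\theta$ with all $d_i\ne0$. Divide the circles according to the sign of $d_i$; one class may be empty. If $t\equiv n\alpha_i$ modulo $\ell_i$, then $\theta(t)=nd_i+t\,\theta(\ell_i)/\ell_i$. Therefore
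\begin{equation}\label{estimate}
|\theta(t)-nd_i|\le|\theta(\ell_i)|\qquad\text{if also } |t|\le\ell_i .
\end{equation}
Taking $t=\tau_i(n)$ and $t=\tau_j(n)$ gives (a).

For (b) it is enough to treat $C_+$, since $\theta$ can be replaced by $-\theta$. Suppose that the set $\Delta$ of discontinuities of $u$ in $C_+$ is nonempty. Give each $C_i$ its coordinate in $[0,\ell_i)$, and define the \emph{height} of a point to be $\theta$ of its coordinate. Define $u_-\co C_+\to C_+$ by $u(x^-)=(u_-x)^-$. Each of $u$ and $u_-$ changes coordinates by finitely many different amounts, and hence changes heights by a bounded amount.

Put $w=f^Mu$ and $w_-=f^Mu_-$. These maps differ exactly on $\Delta$, and $w^n$ is discontinuous wherever $w^n\ne w_-^n$. By \eqref{estimate}, we can choose $M$ so that both maps raise the height of every point of $C_+$ by more than the largest difference of heights within $\Delta$.

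Fix $x\in\Delta$. The points $w^{-m}x$, $m\ge1$, are distinct and lie lower than all of $\Delta$. The forward $w$-orbits of $wx$ and $w_-x$ lie higher than all of $\Delta$. Thus, for $0\le m<n$,
\[ w^n(w^{-m}x)=w^{n-m-1}(wx)\ne w^{n-m-1}(w_-x)=w_-^n(w^{-m}x). \]
So $w^n$ has at least $n$ discontinuities. This is impossible, since $w\in H$. \epf

The next lemma manufactures elements to which (b) applies. Its proof elaborates the classical fact that two permutations whose supports share one point have a three-cycle as commutator; compare the commutators of order dividing six in {\bf\cite{NovakFree}}.

\begin{lemma}\label{anchor}
Let $c,g_1,\dots,g_4\in H$, and let $A\subset D$ and $B\subset C$ be disjoint sets with $\supp c\subset A\cup B$. Assume that
\begin{itemize}
\item[(i)] each $g_i$ fixes $A$ pointwise;
\item[(ii)] the sets $B_i=g_iB$ are pairwise disjoint;
\item[(iii)] for each $z\in B$, the four points $g_iz$ lie on one component of $C$.
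\end{itemize}
Then $c$ maps no point of $B$ into $A$.
\end{lemma}

\pf Let $Z=B\cap c^{-1}(A)$ and $R=c(Z)$. By (i), each $B_i$ is disjoint from $A$. The element $c_i=g_icg_i^{-1}$ is supported in $A\cup B_i$. For $i\ne j$, put $e_{ij}=c_ic_j^{-1}$.

If $y\in A\setminus R$, then $c^{-1}y\in A$, so $c_j^{-1}y=c^{-1}y$ and $e_{ij}y=y$. If $y=cz$ with $z\in Z$, then $c_j^{-1}y=g_jz$, and $c_i$ fixes this point. Hence
\[ \supp e_{ij}\subset R\cup B_i\cup B_j,\qquad e_{ij}(cz)=g_jz\quad(z\in Z). \]

Let $\{i,j,l,m\}=\{1,2,3,4\}$, $a=e_{ij}$ and $b=e_{lm}$. Let $t$ be the involution that exchanges $cz$ with $g_jz$ for every $z\in Z$ and fixes all other points. The maps $a$ and $t$ agree on $R\cup B_l\cup B_m$, which contains $\supp b$. So $aba^{-1}=tbt^{-1}$, and
\[ aba^{-1}b^{-1}=t\cdot btb^{-1}. \]
The involution $btb^{-1}$ exchanges $g_mz$ with $g_jz$. Thus this commutator acts as a three-cycle on each set $\{cz,g_jz,g_mz\}$, in the same way for all $z\in Z$, and is trivial elsewhere.

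The commutators with $(j,m)=(1,2)$ and $(2,3)$ generate the alternating group on four letters, acting simultaneously on the sets $\{cz,g_1z,g_2z,g_3z\}$. Hence some $u\in H$ permutes $g_1z,g_2z,g_3z$ cyclically for each $z\in Z$ and fixes all other points. By (iii), $u$ preserves each $C_i$. By Lemma~\ref{drift}(b), it rotates each $C_i$. But for $z\in Z$ it moves $g_1z$ and fixes $g_4z$, which lies on the same circle. Therefore $Z$ is empty. \epf

Call a set $S\subset D$ \emph{small} if, for some integer $p$, the images of the closure of $S\cap C$ under $f^p,f^{2p},f^{3p},f^{4p}$ are pairwise disjoint. Finite sets are small, since $f$ has no periodic point in $C$. A sufficiently thin neighborhood of a small set is small. No small set contains a component of $C$.

\begin{lemma}\label{preserve}
An element $c\in H$ with small support preserves $C$.
\end{lemma}

\pf Apply Lemma~\ref{anchor} to $c$ and to $c^{-1}$, with $A=D\setminus C$, $B=C\cap\supp c$ and $g_i=f^{ip}$. \epf

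Elements with small support are supplied by the commutators of {\bf\cite{NovakFree}} and {\bf\cite{DFG13}}. We also need to know where they send one particular point.

\begin{lemma}\label{commutator}
Let $h\in H$, let $P$ be the set of discontinuities of $h^{-1}$ in $C$, and let $x\in C\cap h^{-1}(C)$. For every $\epsilon>0$ there are $c\in H$ and $t\in(0,\epsilon)$ such that $C\cap\supp c$ lies in the open $\epsilon$-neighborhood of $P$ and
\[ c\bigl(h(x-t)\bigr)=h(x)-t. \]
\end{lemma}

\pf We may assume that $2\epsilon<\min_i\ell_i$ and that $h$ is a translation on $[x,x+\epsilon)$. Let $x\in C_i$ and $hx\in C_j$. Choose $m$ with $|f^m|<\epsilon/4$ and $\sigma=\tau_j(m)>0$. Then choose $n$ with $|f^n|<\sigma$ and $\tau_i(n)>0$, and write $\tau_i(n)=2t$. Put
\[ a=f^m,\qquad b=hf^nh^{-1},\qquad c=a^{-1}b^{-1}ab. \]

Let $y\in C$ be at distance at least $\epsilon$ from $P$. Then $h^{-1}$ maps $(y-\epsilon,y+\epsilon)$ isometrically into one component of $D$. So on $(y-\epsilon/2,y+\epsilon/2)$ the maps $a^{\pm1}$ and $b^{\pm1}$ are translations by less than $\epsilon/4$, and $cy=y$.

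Finally, applying $b$, $a$, $b^{-1}$, $a^{-1}$ in turn gives
\[ h(x-t)\ \mapsto\ hx+t\ \mapsto\ hx+t+\sigma\ \mapsto\ hx-t+\sigma\ \mapsto\ hx-t. \qquad\square \]

\begin{lemma}\label{finiteorbits}
Suppose that $D=C$. If $L\le H$ is finitely generated and acts trivially outside a small set, then all orbits of $L$ are finite.
\end{lemma}

\pf Let $I$ be the union of the infinite orbits, and suppose that it is nonempty. By Proposition~\ref{imanishi}, $I$ is a subdomain, and all germs contained in $I$ have infinite orbits. After passing to a subgroup of finite index, we may assume that $L$ fixes $A=C\setminus I$ pointwise.

Since $I$ is small, it has a left endpoint $x$. It has only finitely many, so there is $h\in L$ such that $hx$ is not a left endpoint of $I$. For all small $t>0$ we then have
\begin{equation}\label{crossing}
h(x-t)=x-t\in A,\qquad hx-t\in I.
\end{equation}

Let $P$ be the set of discontinuities of $h^{-1}$. Let $Q$ consist of those germs $p$ and $p^-$, for $p\in P$, that are contained in $I$. By Proposition~\ref{neumann} and the pigeonhole principle, there are $g_1,\dots,g_4\in L$ such that the sets $g_iQ$ are pairwise disjoint and, for each $q\in Q$, the four germs $g_iq$ lie on one circle.

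Now take $\epsilon$ small, and let
\[ B=I\cap\bigcup_{p\in P}[p-\epsilon,p+\epsilon). \]
This is a union of intervals of length $\epsilon$ representing the germs in $Q$. For $\epsilon$ small enough, each $g_i$ is a translation on each of them, and conditions (i)--(iii) of Lemma~\ref{anchor} hold. Take $c$ and $t$ from Lemma~\ref{commutator}, so that $\supp c\subset A\cup B$. By \eqref{crossing}, $c^{-1}$ maps the point $hx-t$ of $I$ into $A$. This point is moved by $c$, so it belongs to $B$. This contradicts Lemma~\ref{anchor} for $c^{-1}$. \epf

\begin{lemma}\label{trivial}
An element $s\in H$ with small support is the identity on $C$.
\end{lemma}

\pf By Lemma~\ref{preserve}, $s$ preserves $C$. The restrictions to $C$ of the elements of $H$ preserving $C$ form a group that again satisfies the hypotheses of Proposition~\ref{key}. So we may assume that $D=C$. It suffices to show that $s$ preserves $C_+$ and $C_-$. Indeed, $s$ is then continuous by Lemma~\ref{drift}(b), and it fixes a point of each circle.

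Suppose instead that $s$ translates an arc $[x_0-3\rho,x_0+3\rho]$ of $C_i$ into a circle $C_j$ of the other class. Take $\rho$ so small that the $\rho$-neighborhood $S$ of $\supp s$ is small. Whenever $|f^n|<\rho/2$, the element
\[ r_n=s^{-1}f^nsf^{-n} \]
is supported in $S$ and translates $[x_0-\rho,x_0+\rho]$ by $\sigma(n)=\tau_j(n)-\tau_i(n)$. Here $|\sigma(n)|<\rho$ and $\sigma(-n)=-\sigma(n)$.

By Lemma~\ref{drift}(a), these numbers $\sigma(n)$ include arbitrarily small nonzero values. They lie in the group generated by $\alpha_i,\alpha_j,\ell_i,\ell_j$, which meets each rational line of $\R$ in a cyclic group. Hence two of them have irrational ratio, and we may take them to satisfy $\sigma(n)>0>\sigma(n')$.

Starting at $x_0$, repeatedly apply $r_n$ when the current point is to the left of $x_0$, and $r_{n'}$ otherwise. The resulting sequence stays in $[x_0-\rho,x_0+\rho]$. It never repeats, because $\sigma(n)/\sigma(n')$ is irrational. So $\langle r_n,r_{n'}\rangle$ has an infinite orbit, contrary to Lemma~\ref{finiteorbits}. \epf

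\noindent\emph{Proof of Proposition~\ref{key}}: Let $x\in C\cap h^{-1}(C)$. For small $\epsilon$, the element $c$ of Lemma~\ref{commutator} has small support, so it is the identity on $C$. Hence $h(x-t)=hx-t$ for arbitrarily small $t>0$. This means that $h(x^-)=(hx)^-$. \epf

\noindent\emph{Proof of Theorem~\ref{structure}}: Suppose that $H$ has no element of linear growth, and let $\mathcal{C}$ be the family of its irrational circles. Condition (1) is clear, and (2) follows from Proposition~\ref{growth}. It remains to show that two members $C_1,C'$ of $\mathcal{C}$ that meet are equal.

Take an element of $H$ rotating $C_1$ irrationally. After conjugating to a suitable domain, a power $f$ of this element is an irrational multi-rotation; let $C$ be its support. By minimality of irrational rotations and Lemma~\ref{charts}, $C_1$ is a component of $C$.

We claim that any $h\in H$ for which $hC_1$ meets $C_1$ acts on $C_1$ by a rotation. By Proposition~\ref{key}, the nonempty subdomain $C_1\cap h^{-1}(C)$ has no left endpoint. So it is all of $C_1$, and $h$ is continuous on $C_1$. The claim follows.

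Now let $g\in H$ rotate $C'$ irrationally. The set $C'\cap C_1$ contains an interval, so $g^nC_1$ meets $C_1$ for some $n\ge1$. By the claim, $g^n$ rotates $C_1$. This rotation is irrational, since points of $C'\cap C_1$ have infinite orbits. The invariant subdomain $C'\cap C_1$ is therefore all of $C'$ and all of $C_1$. By Lemma~\ref{charts}, the two circles are equal.

Conversely, suppose that $H$ is rotational up to torsion, and apply Proposition~\ref{imanishi} to $\langle h\rangle$ for $h\in H$. By (2), each $I_j$ meets a circle of $\mathcal{C}$. It is then contained in the union of the finitely many images of that circle under $\langle h\rangle$. So a power of $h$ rotates finitely many disjoint circles and fixes all other points. Thus $\|h\|=0$. \epf

\noindent\emph{Proof of Corollary~\ref{conjecture}}: Let $H$ be generated by rotation subgroups, and suppose that it has no element of linear growth. By Theorem~\ref{structure} and Lemma~\ref{divisible}, $H$ acts by rotations on each of its irrational circles. Every point moved by a rotation subgroup lies on an irrational circle of that subgroup, so $H$ fixes all remaining points. Hence $H$ is abelian. The last assertion holds because an element of linear growth does not have roots of arbitrarily large order. \epf

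\noindent\emph{Proof of Corollary~\ref{fg}}: The union of an $H$-orbit of irrational circles is an invariant subdomain in which all orbits are infinite. It therefore contains one of the sets $I_j$ of Proposition~\ref{imanishi}. So there are finitely many irrational circles. The subgroup $H_1$ preserving each of them has finite index, and $[H_1,H_1]$ fixes them pointwise. By (2), $[H_1,H_1]$ is a torsion group. It is trivial if $H$ is torsion free. \epf

\section{Proofs of the Classification Theorems}

Homomorphisms to $\E$ are not assumed to be continuous in this section. We treat compact groups and Lie groups first, and then combine them.

\begin{lemma}\label{compact}
If $K$ is a compact group and $\phi\co K\to\E$ is a homomorphism, then $\phi(K)$ has no element of linear growth.
\end{lemma}

\pf Let $k\in K$, and let $A$ be the closure of $\langle k\rangle$, written additively. The compact sets $\{(a,b)\in2^nA\times3^nA : a+b=k\}$ are nonempty and decrease with $n$. Hence $k=a+b$ with $a\in\bigcap_n2^nA$ and $b\in\bigcap_n3^nA$. The elements $\phi(a)$ and $\phi(b)$ commute and have roots of arbitrarily large order. So $\|\phi(k)\|=0$. \epf

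\begin{lemma}\label{su2}
Every homomorphism $\phi\co\SU(2)\to\E$ is trivial.
\end{lemma}

\pf The image has no element of linear growth, and it is perfect and generated by divisible subgroups. By Theorem~\ref{structure} and Lemma~\ref{divisible}, it is a torsion group. So $\ker\phi$ contains an element of infinite order. But the proper normal subgroups of $\SU(2)$ have order at most two. \epf

We use Yamabe's theorem {\bf\cite{Yamabe}} that an arcwise connected subgroup of a Lie group is an analytic subgroup.

\begin{lemma}\label{solvable}
Let $T$ be an endomorphism of a finite-dimensional real vector space $V$, and let $S=V\rtimes\R$, where $t\in\R$ acts by $e^{tT}$. Every homomorphism $\phi\co S\to\E$ is trivial on $T(V)$.
\end{lemma}

\pf The group $\phi(V)$ is divisible, so Theorem~\ref{structure} applies to it. Its irrational circles are permuted by $\phi(S)$, because $V$ is normal. By Lemma~\ref{divisible}, $\phi([S,S])$ fixes their union $Y$ pointwise.

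Let $N$ be the set of $v\in V$ such that $\phi(v)$ fixes all points outside $Y$. This is a normal subgroup of $S$. For $v\in N$, the elements $e^{tT}v-v$ lie in $N\cap[S,S]$, and hence in $\ker\phi$. They generate an arcwise connected subgroup of $V$, that is, a linear subspace. This subspace contains the tangent vector $Tv$. So $\R\,Tv\subset\ker\phi$ for all $v\in N$. By (2), every vector of $V$ has a nonzero multiple in $N$, and the lemma follows. \epf

\begin{proposition}\label{lie}
Every homomorphism $\phi$ from a connected Lie group $G$ to $\E$ has abelian image.
\end{proposition}

\pf We may assume that $G$ is simply connected. The arc component of the identity in $\ker\phi$ is a normal analytic subgroup, and such subgroups of a simply connected Lie group are closed. One-parameter subgroups of the quotient lift to $G$. So, after passing to this quotient, we may assume that $\ker\phi$ contains no nontrivial one-parameter subgroup. We show that the Lie algebra of $G$ is then abelian.

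If not, let $\mathfrak{s}$ be a non-abelian subalgebra of least dimension. Suppose that $\mathfrak{s}$ is solvable. It has an ideal $V$ of codimension one, which is abelian by minimality. So $\mathfrak{s}$ is the Lie algebra of a group $S$ as in Lemma~\ref{solvable}, with $T\ne0$. Applying that lemma to $S\to G\to\E$ gives a nontrivial one-parameter subgroup in $\ker\phi$, a contradiction.

If $\mathfrak{s}$ is not solvable, it contains $\mathfrak{sl}_2(\R)$ or $\mathfrak{su}(2)$. The former has a two-dimensional non-abelian subalgebra, so $\mathfrak{s}\cong\mathfrak{su}(2)$. Now Lemma~\ref{su2} gives the same contradiction. \epf

\begin{proposition}\label{connectedcompact}
Every homomorphism $\phi$ from a compact connected group to $\E$ has abelian image.
\end{proposition}

\pf A compact connected group is a quotient of the product of an abelian group and a group $S=\prod_jS_j$, where the $S_j$ are simply connected compact simple Lie groups {\bf\cite[Theorem 9.24]{HM}}. It suffices to show that every homomorphism $\phi\co S\to\E$ is trivial. Choose maximal tori $T_j\subset S_j$. Every element of $S$ is conjugate into $T=\prod_jT_j$, so we need only show that $T\subset\ker\phi$.

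Color the vertices of all the Dynkin diagrams with two colors, adjacent vertices receiving different colors. The copies of $\SU(2)$ belonging to nonadjacent simple roots commute. So if $J$ is the set of vertices of one color, these copies define a homomorphism $\psi\co\SU(2)^J\to S$. Let $T_0$ be the group of diagonal matrices in $\SU(2)$. Then $T$ is the product of the two groups $\psi(T_0^J)$ obtained from the two colors.

Let $w\in\SU(2)^J$ have all its coordinates equal to $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. It lies in the diagonally embedded copy of $\SU(2)$, so $w\in\ker(\phi\psi)$ by Lemma~\ref{su2}. Hence this kernel contains $wtw^{-1}t^{-1}=t^{-2}$ for every $t\in T_0^J$. These elements make up all of $T_0^J$, and so $T\subset\ker\phi$. \epf

\noindent\emph{Proof of Theorem~\ref{abstract}}: We use the local splitting theorem of Iwasawa and Glu\v{s}kov ({\bf\cite[Theorem 11]{Iwasawa}}, {\bf\cite[Theorem A]{Gluskov}}). It provides a compact subgroup $K\le G$, a connected Lie group $L$ and a continuous homomorphism $\psi\co L\to G$ such that $\psi(L)$ centralizes $K$ and the subgroup $\psi(L)K$ is open.

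By Proposition~\ref{lie}, $\phi\psi(L)$ is abelian. It is generated by divisible subgroups, so it has no element of linear growth. The same holds for $\phi(K)$ by Lemma~\ref{compact}. These two groups commute, so $\|\phi(g)\|=0$ for all $g\in\psi(L)K$. An open subgroup of an almost connected group has finite index. Thus every $g\in G$ has a positive power in $\psi(L)K$, and $\|\phi(g)\|=0$. Theorem~\ref{structure} gives the first assertion.

Suppose that $G$ is connected, so that $G=\psi(L)K$. Every compact subgroup of a connected locally compact group lies in a compact connected subgroup ({\bf\cite[Theorem 13]{Iwasawa}}, with the Gleason--Yamabe theorem). Let $M$ be one containing $K$. By Proposition~\ref{connectedcompact}, $\phi(M)$ is abelian. Hence $\phi(G)$ is the product of the commuting abelian groups $\phi\psi(L)$ and $\phi(K)$, and it is abelian. Finally, compact connected groups are divisible {\bf\cite[Theorem 9.35]{HM}}. So $\phi(G)$ is generated by divisible subgroups, and Lemma~\ref{divisible} completes the proof. \epf

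It remains to consider measurable actions. The idea is to reglue $[0,1)$ in the way prescribed by almost every element of a suitable subset of $G$.

\medskip
\noindent\emph{Proof of Theorem~\ref{measurable}}: In the Haar measurable case, first replace $G$ by a $\sigma$-compact open subgroup. Call a measurable subset of $G$ \emph{negligible} if it is meager, respectively null, and \emph{large} otherwise. By the theorems of Pettis {\bf\cite{Pettis}} and Steinhaus--Weil, if $V$ is large then $V\cap Vh^{-1}$ is large for all $h$ in a neighborhood of the identity. It follows that measurable subgroups of finite index are open, and that measurable homomorphisms to $\R/\Z$ are continuous.

Regard $[0,1)$ as the circle $X=\R/\Z$. The group $\E$ acts on the set $\Omega$ of pairs of germs $(p^-,q)$ with $p,q\in X$. Let $\Delta=\{(p^-,p) : p\in X\}$, and for $g\in G$ put
\[ \Delta_g=\Delta\,\triangle\,\phi(g)^{-1}\Delta. \]
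This set has at most $2\delta(\phi(g))$ elements. For each $y\in\Omega$, the set $\{g : y\in\Delta_g\}$ is measurable, since left limits are limits of sequences of orbit maps. The function $g\mapsto\delta(\phi(g))$ is also measurable. Indeed, $\delta(u)-1$ is the largest number of changes in the value of $u(x)-x$ along a finite increasing sequence of rationals in $[0,1)$.

Choose $m$ such that $V_0=\{g : \delta(\phi(g))\le m\}$ is large. Among the finite sets $F\subset\Omega$ for which
\[ V=\{g\in V_0 : F\subset\Delta_g\} \]
is large, choose one of greatest cardinality. This is possible because the empty set qualifies and $|F|\le2m$. By maximality, for each $y\notin F$ the set of $g\in V$ with $y\in\Delta_g$ is negligible. Put $\Delta'=\Delta\,\triangle\,F$. Then, for each $y\in\Omega$,
\begin{equation}\label{generic}
y\in\Delta'\iff\phi(g)y\in\Delta\qquad\text{for all $g\in V$ outside a negligible set.}
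\end{equation}

Suppose that $V\cap Vh^{-1}$ is large, and let $y\in\Omega$. Choose $g$ in this intersection such that \eqref{generic} holds for $\phi(h)y$ at $g$, and for $y$ at $gh$. Then
\[ \phi(h)y\in\Delta'\iff\phi(gh)y\in\Delta\iff y\in\Delta'. \]
So the stabilizer $U_1$ of $\Delta'$ in $G$ is an open subgroup.

By \eqref{generic}, any two elements of $\Delta'$ lie in a common set $\phi(g)^{-1}\Delta$. Hence no germ occurs in two of them. Cut $X$ at the finitely many points that appear in $F$, and glue a resulting end $p^-$ to a resulting end $q$ whenever $(p^-,q)\in\Delta'$. This gives a domain $D$, identified with $X$ by an interval exchange, in which the pairs of adjacent germs are exactly the elements of $\Delta'$. Thus $U_1$ acts continuously on $D$, and so it permutes the components isometrically.

Choose a point $x_j$ in each component. The subgroup $U\le U_1$ that preserves every component has finite index. It is measurable, being defined by conditions on the points $\phi(g)x_j$, and so it is open. It fixes the interval components pointwise. It rotates each circle component by $\phi(g)x_j-x_j$, which is a measurable, and hence continuous, homomorphism. Laying the components of $D$ end to end gives the required conjugacy. \epf

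Finally, we check that Theorem~\ref{measurable} contains the classification of {\bf\cite{Novak10}}. There $\E$ is covered by countably many compact simplices of length vectors, one for each of certain permutations, and it is given a Hausdorff group topology in which these parametrizations are continuous. For a point $x$ and an open interval $O$, the condition $u(x)\in O$ defines a finite union of convex polyhedra, given by strict and weak inequalities, in each simplex. So $\{u\in\E : u(x)\in O\}$ is $\sigma$-compact, and hence Borel. A continuous action therefore has Borel orbit maps. Consequently, in any of these topologies, every continuous action of a connected Polish or locally compact group factors, up to conjugacy, through a standard torus action.

\begin{thebibliography}{99}

\bibitem{Barrios} M.~Barrios. Continuous homomorphisms on piecewise absolutely continuous maps of $\mathbb{S}^1$. arXiv:2211.13169.

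\bibitem{Cornulier21} Y.~Cornulier. Commensurating actions for groups of piecewise continuous transformations. arXiv:1803.08572.

\bibitem{DFG13} F.~Dahmani, K.~Fujiwara, and V.~Guirardel. Free groups of interval exchange transformations are rare. \emph{Groups Geom. Dyn.}, 7(4):883--910, 2013. Numbering as in arXiv:1101.5909.

\bibitem{DFG20} F.~Dahmani, K.~Fujiwara, and V.~Guirardel. Solvable groups of interval exchange transformations. \emph{Ann. Fac. Sci. Toulouse Math.}, 29(3):595--618, 2020. Numbering as in arXiv:1701.00377.

\bibitem{Gluskov} V.~M. Glu\v{s}kov. The structure of locally compact groups and Hilbert's fifth problem. \emph{Amer. Math. Soc. Transl. (2)}, 15:55--93, 1960.

\bibitem{Gouezel} S.~Gou\"ezel. Almost every pair of interval exchange transformations does not generate a free group. arXiv:2610.29993.

\bibitem{GL} N.~Guelman and I.~Liousse. Some elementary amenable subgroups of interval exchange transformations. arXiv:2601.23054.

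\bibitem{HM} K.~H. Hofmann and S.~A. Morris. \emph{The Structure of Compact Groups}. De Gruyter, Berlin, third edition, 2013.

\bibitem{Iwasawa} K.~Iwasawa. On some types of topological groups. \emph{Ann. of Math. (2)}, 50:507--558, 1949.

\bibitem{Keane} M.~Keane. Interval exchange transformations. \emph{Math. Z.}, 141:25--31, 1975.

\bibitem{Masur} H.~Masur. Interval exchange transformations and measured foliations. \emph{Ann. of Math. (2)}, 115:169--200, 1982.

\bibitem{McMullen} C.~T. McMullen. Teichm\"uller geodesics of infinite complexity. \emph{Acta Math.}, 191:191--223, 2003.

\bibitem{Neumann} P.~M. Neumann. The structure of finitary permutation groups. \emph{Arch. Math.}, 27:3--17, 1976.

\bibitem{Novak09} C.~F. Novak. Discontinuity-growth of interval-exchange maps. \emph{J. Mod. Dyn.}, 3(3):379--405, 2009.

\bibitem{Novak10} C.~F. Novak. Continuous interval exchange actions. \emph{Algebr. Geom. Topol.}, 10(3):1609--1625, 2010.

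\bibitem{NovakFree} C.~F. Novak. Interval exchanges that do not embed in free groups. arXiv:1007.3940.

\bibitem{Pettis} B.~J. Pettis. On continuity and openness of homomorphisms in topological groups. \emph{Ann. of Math. (2)}, 52:293--308, 1950.

\bibitem{Veech} W.~A. Veech. Gauss measures for transformations on the space of interval exchange maps. \emph{Ann. of Math. (2)}, 115:201--242, 1982.

\bibitem{Yamabe} H.~Yamabe. On an arcwise connected subgroup of a Lie group. \emph{Osaka Math. J.}, 2:13--14, 1950.

\end{thebibliography}

\end{document}
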